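\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\def\R{{\mathbb R}}
\def\cR{{\mathcal R}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\g{\mathfrak g}
\def\intinf{{\textstyle\int}}
\def\oO{\mathring\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Integrating infinite dimensional $L_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Homotopy Lie algebras of infinite type}

A \emph{locally convex $L_\infty$-algebra} is an $L_\infty$-algebra $L=L_0\oplus L_1\oplus\cdots$ in which each $L_k$ is a complete Hausdorff locally convex real vector space and each bracket is continuous. It is \emph{Banach} if the $L_k$ are Banach spaces, of \emph{finite type} if they are finite dimensional, and a \emph{Lie $n$-algebra} if $L_k=0$ for $k\ge n$. We write $\partial$ for the unary bracket. Many examples from geometry are not of finite type, among them the observables of a multisymplectic manifold \cite{Rog12} and the sections of a Courant algebroid \cite{RoW98}.

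Let $I=[0,1]$. Smooth paths $a:I\to L_0$ and $y:I\to L_k$ determine the \emph{adjoint equation}
\begin{equation}\label{ad}
\dot x=[a,x]+y,\qquad x(0)=0 .
\end{equation}

\begin{definition}
The adjoint equation is well posed on $L_k$ if it has a unique solution for every $(a,y)$, and this solution depends smoothly on $(a,y)$. We call $L$ regular if this holds for all $k$.
\end{definition}

Banach $L_\infty$-algebras are regular. For Lie algebras, conditions of this kind go back to Leslie and Robart; see the survey \cite{Ne06}. We shall also need the weaker notion of \emph{homotopy regularity} (Definition \ref{hreg}), which only asks that (\ref{ad}) be well posed up to chain homotopy.

\subsection{Homotopy Lie groups}

A simplicial manifold $X$ is \emph{Kan} if the horn maps
\begin{equation}\label{horn}
X_m\to\Hom(\Lambda[m,j],X)
\end{equation}
are surjective submersions. It is a \emph{Lie $\infty$-group} if moreover $X_0$ is a point, and a \emph{Lie $n$-group} if in addition (\ref{horn}) is a diffeomorphism for $m>n$.

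Let $(\intinf L)_m$ be the space of flat $L$-valued forms on $\Delta^m$. For $L$ of finite type, Henriques proved that $\intinf L$ is a Lie $\infty$-group \cite[Theorem 5.10]{Hen08}. If $L$ is also a Lie $n$-algebra, he proved that the truncation $\tau_{\le n}\intinf L$ is a Lie $n$-group exactly when a certain group of periods is discrete \cite[Theorem 7.5]{Hen08}. \v Severa and \v Sira\v n \cite{SS20} extended the first theorem to finite dimensional differential graded manifolds. They also built local finite dimensional models, using the gauge condition that Getzler \cite{Get09} had introduced for nilpotent algebras. Rogers and Wolfson \cite{RW24} showed, again for $L$ of finite type, that $\intinf L$ is equivalent to a finite dimensional Lie $\infty$-group, and that one can obtain a finite dimensional Lie $n$-group when the periods are discrete.

In infinite dimensions, the closest results concern ordinary Lie algebras. Van Est and Korthagen \cite{EK64} proved that a Banach Lie algebra comes from a Lie group if and only if its periods are discrete. Wockel and Zhu \cite{WZ16} integrated locally exponential Lie algebras with complemented, Mackey complete center to \'etale Lie 2-groups.

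\subsection{Integration without finiteness assumptions}

We remove the finite type hypothesis from the theorems of Henriques and of Rogers and Wolfson. Their proofs climb the Postnikov tower of $L$, starting from the Lie group of $H_0(L)$. For a Banach $L_\infty$-algebra, that tower need not split, $H_0(L)$ need not be Hausdorff, and a Hausdorff $H_0(L)$ need not have a Lie group. Our arguments do not use the tower.

The first result determines the exact range of the Kan property.

\begin{quote}\em
For a locally convex $L_\infty$-algebra $L$, the simplicial space $\intinf L$ is Kan if and only if $L$ is homotopy regular. If $L$ is regular, then $\intinf L$ is a Lie $\infty$-group whose horn maps are trivial bundles {\rm(Theorem \ref{A})}.
\end{quote}

In particular, a Lie algebra $\g$ is regular if and only if $\intinf\g$ is a Lie $\infty$-group. When $L$ is homotopy regular but not regular, we show that $(\intinf L)_m$ is locally a smooth retract of a manifold. We do not know whether it is always a manifold in that case.

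For Banach $L_\infty$-algebras we go further, with no assumption on the kernel or the image of $\partial$. We say that a Lie $\infty$-group \emph{integrates} $L$ if its germ at the base point is Getzler's higher Campbell--Hausdorff group (Definition \ref{integrates}).

\begin{quote}\em
Every Banach $L_\infty$-algebra is integrated by a Lie $\infty$-group $G$ which is weakly equivalent to $\intinf L$, with $G_m$ modelled on $\bigoplus_{k\ge1} L_{k-1}^{\oplus\binom mk}$ {\rm(Theorem \ref{B})}.

\smallskip
A Banach Lie $n$-algebra is integrated by some Lie $n$-group if and only if $\tau_{\le n}\intinf L$ is a Lie $n$-group, if and only if $0$ is isolated among its periods {\rm(Theorem \ref{C})}. It is always integrated by a Lie $(n+1)$-group.
\end{quote}

Thus the periods obstruct every integration by a Lie $n$-group, not just the canonical one. In Section \ref{ex} we show that the two geometric examples mentioned above are regular over closed manifolds. We also show that the Kan property and the truncation theorem both fail for general Fr\'echet algebras.

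\section{Flat forms and the Kan condition}

Smoothness is understood in the sense of Michal and Bastiani \cite{Ne06}; for Banach spaces this is the usual notion. Manifolds are Hausdorff. The letter $N$ denotes a product of simplices. We use without comment the exponential law \cite{AS15}: a map $U\to C^\infty(N,E)$ is smooth if and only if its adjoint $U\times N\to E$ is.

\begin{convention}\label{conv}
As in \cite{Hen08}, all forms $\alpha$ are such that $\alpha$ and $d\alpha$ are of class $C^r$. Either $r=\infty$, or $L$ is Banach and $1\le r<\infty$. Restriction of forms always means pullback.
\end{convention}

Put $V_k=L_{k-1}$ in cohomological degree $-k$. The brackets become graded symmetric maps $q_p:V^p\to V$ of degree $1$, which we extend to $V$-valued forms by the Koszul rule. We write $\partial=q_1$, and $[a,v]=q_2(a,v)$ for $a\in V_1$. The forms of total degree $j$ are $\Omega(N;V)^j=\bigoplus_{k\ge1}\Omega^{k+j}(N;V_k)$. For $A$ of total degree $0$, set
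\[
F(A)=\sum_{p\ge1}\frac1{p!}\,q_p(A,\dots,A),\qquad \cR(A)=dA+F(A),\qquad D_A=d+F'_A ,
\]
where $F'_A=\sum_{p\ge0}\frac1{p!}q_{p+1}(A,\dots,A,\,\cdot\,)$. Define the bilinear map $F''_A$ in the same way. All these sums are finite, since $A$ has no $0$-form component. The Jacobi identities give
\begin{equation}\label{bianchi}
D_A\cR(A)=0,\qquad D_A^2=-F_A''(\cR(A),\,\cdot\,).
\end{equation}
We call $A$ \emph{flat} if $\cR(A)=0$, and put
\[
(\intinf L)_m=\{A\in\Omega(\Delta^m;V)^0\mid\cR(A)=0\}.
\]
In finite type, flat forms are the homomorphisms from the Chevalley--Eilenberg algebra to $\Omega^*(\Delta^m)$, so this agrees with \cite[Definition 5.2]{Hen08}.

We want to discuss the Kan condition without assuming that these sets are manifolds. A \emph{family} in a subset $X$ of a locally convex space is a smooth map with values in $X$, defined on an open subset of a locally convex space.

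\begin{definition}\label{subm}
A smooth map $f:X\to Y$ is a submersion if the following holds. Given families $x:U\to X$, $y:U\to Y$ and a point $u_0$ with $fx(u_0)=y(u_0)$, there is a family $x'$ defined near $u_0$ such that $fx'=y$, and such that $x'(u)=x(u)$ whenever $fx(u)=y(u)$.
\end{definition}

A map of manifolds which is locally a projection has this property, and a map with this property has local sections through every point. For Banach manifolds we therefore recover the usual notion. Surjective submersions are stable under composition and pullback. So if $X$ is Kan and $S$ is obtained from a finite simplicial set $S'$ by filling finitely many horns, then $\Hom(S,X)\to\Hom(S',X)$ is a surjective submersion. In particular, the standard horn filling arguments for Kan complexes apply to families, locally on the parameter space.

In a simplicial locally convex space, Moore's formula \cite[\S17]{May67} fills horns by a continuous linear operator. We denote it by $\epsilon$.

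\section{Integrating locally convex $L_\infty$-algebras}

Let $\cP=C^\infty(I,L_0)$, and let $T$ be the space of smooth $V$-valued forms on $I$ whose restriction to $\{0\}$ vanishes. Its part $T_k$ of degree $-k$, for $k\ge0$, consists of the forms $x+dt\,y$ with $x:I\to V_k$, $x(0)=0$, and $y:I\to V_{k+1}$. For $a\in\cP$ the form $dt\,a$ is flat, and it gives $T$ the differential
\[
D_a(x+dt\,y)=\partial x+dt\,(\dot x-[a,x]-\partial y).
\]

\begin{definition}\label{hreg}
We call $L$ homotopy regular if, for every $m$, every point of $\cP$ has a neighborhood $O$ with smooth maps $\sigma:O\times T_k\to T_{k+1}$, $0\le k\le m$, linear in the second variable, such that $D_a\sigma_a+\sigma_aD_a=1$ on $T_0,\dots,T_m$.
\end{definition}

\begin{lemma}\label{compare}
A regular $L_\infty$-algebra is homotopy regular. The converse holds if $\partial=0$, and also if {\rm(\ref{ad})} is well posed on $L_k$ for all $k\ge1$.
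\end{lemma}

\begin{proof}
Let $f=\frac d{dt}-[a,\cdot\,]$, acting on paths that start at $0$. It commutes with $\partial$. If $L$ is regular, take $\sigma(x+dt\,y)=f^{-1}y$.

Conversely, let $\sigma$ be a contraction. If $\partial=0$, the map sending $y$ to the $0$-form part of $\sigma(dt\,y)$ is a two-sided inverse of $f$. Now suppose that $f$ is smoothly invertible on $V_k$ for $k\ge2$. For a path $y$ in $V_1$, write $\sigma(dt\,y)=x+dt\,w$. Then $fx-\partial w=y$, so $x-\partial f^{-1}w$ solves (\ref{ad}). If a path $x$ in $V_1$ satisfies $fx=0$, then $x=D_a(x'+dt\,w)$ for some $x',w$. This gives $x'=\partial f^{-1}w$ and $x=\partial x'=0$.
\end{proof}

Fix a vertex $j$ of $\Delta^m$ and place it at the origin. Let $R:\Delta^m\times I\to\Delta^m$ be the map $R(x,t)=tx$, and let $\mathcal E$ be the Euler vector field.

\begin{lemma}\label{newton}
Let $L$ be homotopy regular and $r=\infty$. Every $B_0\in\Omega(\Delta^m;V)^0$ has a neighborhood on which there is a smooth map $\Psi$ to $(\intinf L)_m$ with the following property. If $B$ is flat on a face that contains $j$, possibly $\Delta^m$ itself, then $\Psi(B)=B$ on that face.
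\end{lemma}

\begin{proof}
Let $N=\Delta^m$. The form $\xi=R^*B$ vanishes on $N\times0$, so it is a $T$-valued form on $N$, with components $\xi^{(k)}\in\Omega^k(N;T_k)$. Here $\xi^{(0)}=dt\,a$ for a smooth map $a:N\to\cP$. The curvature of $\xi$ has components $\cR^{(k)}\in\Omega^k(N;T_{k-1})$, $1\le k\le m$.

Choose open sets $O_i\subset\cP$ with contractions $\sigma^i$, and a finite partition of unity $(\chi_i)$ on $N$, such that $a(\operatorname{supp}\chi_i)\subset O_i$ for $B=B_0$. These inclusions persist for $B$ near $B_0$. Then $\sigma=\sum\chi_i\sigma^i_a$ contracts $D_a$ at each point of $N$. We extend $D_a$ and $\sigma$ to odd $\Omega(N)$-linear operators.

Adding to $\xi$ a form $\eta\in\Omega^k(N;T_k)$ with $k\ge1$ changes neither $a$ nor the $\cR^{(l)}$ with $l<k$, and it adds $D_a\eta$ to $\cR^{(k)}$. If $\cR^{(l)}=0$ for all $l<k$, then the first identity in (\ref{bianchi}) gives $D_a\cR^{(k)}=0$. So the choice $\eta=-\sigma\cR^{(k)}$ kills $\cR^{(k)}$. Doing this for $k=1,\dots,m$ produces a flat form on $N\times I$, which depends smoothly on $B$. Let $\Psi(B)$ be its restriction to $N\times1$.

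If $B$ is flat on a face $J\ni j$, then $R^*B$ is flat on $J\times I$, and all the corrections vanish there.
\end{proof}

In the regular case there is a canonical choice of $\Psi$. The next lemma is a version of the Kuranishi transformation of \cite[Section 4]{SS20}, with a proof that needs no inverse function theorem.

\begin{lemma}\label{radial}
Let $L$ be regular. For each $B\in\Omega(\Delta^m;V)^0$ there is a unique flat form $\Phi(B)$ with $\iota_{\mathcal E}\Phi(B)=\iota_{\mathcal E}B$. The map $\Phi$ is smooth, and it commutes with restriction to the faces that contain $j$.
\end{lemma}

\begin{proof}
Write $\iota$ for contraction with $\partial_t$ on $N\times I$. Let $C\in\Omega(N\times I;V)^0$ vanish on $N\times0$. We claim that there is a unique flat $\tilde A$ which vanishes on $N\times0$ and satisfies $\iota\tilde A=\iota C$.

Write $\tilde A=C+u$ with $\iota u=0$. The equation $\iota\cR(\tilde A)=0$ reads $\dot u=-\iota(dC+F(C+u))$. A bracket with inputs in $V_{k_1},\dots,V_{k_p}$ lands in $V_k$ only if $\sum k_i=k+1$, and $\iota$ has to fall on a factor $C$. So the $V_k$-component of the equation is
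\begin{equation}\label{tri}
\dot u_k=[a,u_k]+(\text{terms involving only }C,\ dC,\ u_1,\dots,u_{k-1}),\qquad a=\iota C_1 .
\end{equation}
At each point of $N$, this is a finite sequence of adjoint equations. It has a unique solution with $u|_{t=0}=0$, which is of class $C^r$ on $N\times I$, and $u|_{t=1}$ depends smoothly on $C$. For $r=\infty$ this is regularity. For finite $r$ it is the theory of linear differential equations in Banach spaces.

Since $\iota\cR(\tilde A)=0$, contracting the first identity in (\ref{bianchi}) with $\partial_t$ gives a homogeneous system of the shape (\ref{tri}) for $\cR(\tilde A)$, with initial value $0$. Hence $\tilde A$ is flat. (If $r=1$, the identity holds in the sense of distributions. This suffices, as it shows that the $t$-derivative of $\cR(\tilde A)$ is continuous.) Flatness also shows that $d\tilde A=-F(\tilde A)$ is $C^r$. This proves the claim.

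Apply the claim to $C=R^*B$, and let $\Phi(B)$ be the restriction of $\tilde A$ to $t=1$. Pull $\tilde A$ back to $(\Delta^m\times I)\times I$ along the two maps $(x,s,t)\mapsto(sx,t)$ and $(x,s,t)\mapsto(x,st)$. Both pullbacks are flat, vanish at $t=0$, and have the same contraction with $\partial_t$, so they agree. Setting $t=1$ gives $R^*\Phi(B)=\tilde A$. Now $\iota R^*A=\iota R^*B$ is equivalent to $\iota_{\mathcal E}A=\iota_{\mathcal E}B$. So $\Phi(B)$ has the required property, and it is unique by the claim. Compatibility with faces follows from uniqueness.
\end{proof}

\begin{theorem}\label{A}
Let $L$ be a locally convex $L_\infty$-algebra.

{\rm(a)} Let $r=\infty$. Then $\intinf L$ is Kan if and only if $L$ is homotopy regular. In that case each $(\intinf L)_m$ is locally a smooth retract of an open subset of $\Omega(\Delta^m;V)^0$.

{\rm(b)} Let $L$ be regular, and $r$ as in Convention \ref{conv}. Then $(\intinf L)_m$ is a split submanifold of $\Omega(\Delta^m;V)^0$, with tangent space $\ker D_A$ at $A$. Each horn map is diffeomorphic to a projection $E\times E'\to E$ of locally convex spaces, which are Banach spaces if $r<\infty$.
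\end{theorem}

\begin{proof}
Write $X=\intinf L$ and $\Lambda=\Lambda[m,j]$.

(b) Let $Z_m\subset\Omega(\Delta^m;V)^0$ be the space of $d$-closed forms. Let $\kappa$ be the map of Lemma \ref{radial} for the algebra $V$ with zero brackets. The maps $B\mapsto B\pm(\Phi(B)-\kappa(B))$ preserve $\iota_{\mathcal E}B$, so they are mutually inverse diffeomorphisms. They exchange $Z_m$ and $X_m$, and they commute with restriction to the faces that contain $j$. They therefore identify the horn map of $X$ with $Z_m\to\Hom(\Lambda,Z)$, which is linear and is split by $\epsilon$.

Clearly $T_AX_m\subset\ker D_A$. If $D_A\xi=0$, then $\eta=\xi-T_A\Phi(\xi)$ is killed by $D_A$ and by $\iota_{\mathcal E}$. So $R^*\eta$ solves a homogeneous system of the shape (\ref{tri}), and $\eta=0$.

(a) Suppose that $L$ is homotopy regular. A horn $\beta$ is filled by $\Psi(\epsilon\beta)$. Given families $x$ and $y$ as in Definition \ref{subm}, apply Lemma \ref{newton} at $B_0=x(u_0)$ and put
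\[
x'=\Psi\big(x+\epsilon(y-x|_\Lambda)\big).
\]
This restricts to $y$, and it equals $x$ wherever $x|_\Lambda=y$. So $X$ is Kan. Near a flat form, $\Psi$ is a retraction onto $X_m$.

Conversely, suppose that $X$ is Kan, and fix $a_0\in\cP$. We construct $\sigma$ on $T_k$ by induction on $k\ge0$, shrinking the neighborhood of $a_0$ at each step. By the inductive hypothesis, $p_a=1-\sigma_aD_a$ is defined on $T_k$ and takes values in $\ker D_a$; for $k=0$ it is the identity. We have to solve $D_a\sigma_az=p_az$, linearly in $z\in T_k$ and smoothly in $(a,z)$.

The prism $S=\Delta[k+1]\times\Delta[1]$ is obtained by filling horns from
\[
S'=\partial\Delta[k+1]\times\Delta[1]\ \cup\ \Delta[k+1]\times0 .
\]
Let $\omega$ be a $k$-form of integral $1$ on $\partial\Delta^{k+1}$, supported in the interior of one facet. Consider the form which is $dt\,a+\omega\wedge p_az$ on $\partial\Delta^{k+1}\times I$ and zero on $\Delta^{k+1}\times0$. For $k=0$ it is flat for dimension reasons. For $k\ge1$ it is flat because $d\omega=0$, $\omega\wedge\omega=0$ and $D_ap_az=0$. So it defines a family $y(a,z)$ in $\Hom(S',X)$. At $z=0$, this family is the restriction of the family $x(a,z)=dt\,a$ in $\Hom(S,X)$.

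By Definition \ref{subm}, $y$ extends near $(a_0,0)$ to a family $x'$ in $\Hom(S,X)$ with $x'(a,0)=dt\,a$. Put $\xi(a,z)=\frac d{ds}\big|_{s=0}\,x'(a,sz)$. This is a piecewise smooth form on $\Delta^{k+1}\times I$, smooth in $(a,z)$ and linear in $z$. It is killed by $D_{dt\,a}$, it vanishes on $\Delta^{k+1}\times0$, and it restricts to $\omega\wedge p_az$ on $\partial\Delta^{k+1}\times I$.

Let $w(a,z)$ be the integral of $\xi(a,z)$ along the fibers of the projection to $I$. Each top simplex of $S$ is the join of a face of the bottom and a face of the top, so it is smoothly parametrized over $I$ by $\Delta^i\times\Delta^{k+1-i}\times I$ for some $i$. Hence $w(a,z)$ is a smooth form on $I$, and it lies in $T_{k+1}$. Since $dt\,a$ is pulled back from $I$, Stokes' formula gives $D_aw(a,z)=\pm p_az$, with a sign that depends only on $k$. We take $\sigma_az=\pm w(a,z)$.
\end{proof}

Together with Lemma \ref{compare}, this gives:

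\begin{corollary}\label{minimal}
Let $r=\infty$, and suppose that $\partial=0$, as is the case for a Lie algebra. Then $\intinf L$ is Kan if and only if it is a Lie $\infty$-group, if and only if $L$ is regular.
\end{corollary}

\section{The germ of $\intinf L$}

In this section and the next two, $L$ is Banach, $r$ is finite, and $X=\intinf L$. We write $\Omega^j_m=\Omega(\Delta^m;V)^j$, and $\oO^j_m$ for the subspace of forms that vanish on all proper faces. Put $D=D_0=d+\partial$. For $m$-simplices $A$ and $B$, we write $A\sim B$ if they are homotopic relative to the boundary, that is, if some $(m+1)$-simplex has faces $(B,A,s_0d_1A,\dots,s_0d_mA)$.

We need three bounded linear operators. The first is taken from \cite[Section 3]{Get09}. Regard $\alpha\in\oO_{m-1}$ as a form on the facet of $\Delta^m$ opposite to $j$. For $i\ne j$, let $p_i$ be the affine retraction onto that facet which sends $j$ to $i$. In barycentric coordinates, the form
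\[
e_j\alpha=\sum_{i\ne j}t_i\,p_i^*\alpha
\]
extends $\alpha$ and vanishes on the other facets.

For the second, let $\nu$ be the Dold--Kan projection of $\Omega_m$ onto $\bigcap_{i>0}\ker d_i$ along the degenerate forms. Then $\pi=(1-e_0d_0)\nu$ is a projection of $\Omega_m$ onto $\oO_m$ which kills the degenerate forms. For $m=0$ we put $\pi=1$.

The third is Dupont's homotopy $h$ \cite{Dup76}, \cite[Section 3]{Get09}. It has degree $-1$, commutes with faces and degeneracies, anticommutes with $\partial$, and satisfies
\[
dh+hd=1-P,\qquad h^2=hP=Ph=0 .
\]
Here $P$ is Whitney's projection onto the elementary forms, which are identified with simplicial cochains by integration over the faces. The operator $h$ is a finite sum of composites of radial homotopy operators and multiplications by polynomial forms, so it is bounded on our spaces. The identities pass from polynomial forms to our forms by applying linear functionals and approximating in $C^1$.

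Let $K_m=h\Omega^0_m$, which is the image of the projection $hD$ of $\Omega_m^{-1}$. Let $W_m=K_m\cap\oO^{-1}_m$, which is the image of the projection $hD\pi$. Every $\mu\in W_m$ is the zeroth face of $hDe_0\mu\in K_{m+1}$, whose other faces vanish. So the simplicial Banach space $K$ is a contractible Kan complex.

For $\lambda\in\Omega^{-1}_m$, consider the equation $\dot A=D_A\lambda$ in $\Omega^0_m$. Like (\ref{tri}), it is a triangular sequence of linear equations, so its solutions exist for all time. By (\ref{bianchi}), $\cR(A)$ satisfies a homogeneous linear equation along the flow, so flatness is preserved. Let $\lambda*A$ be the time one value of the solution that starts at $A$. This defines a smooth simplicial map $\Omega^{-1}\times X\to X$, whose derivative in $\lambda$ at $(0,A)$ is $D_A$. Moreover
\begin{equation}\label{htpy}
\lambda'-\lambda\in\oO^{-1}_m\quad\Longrightarrow\quad\lambda*A\sim\lambda'*A ,
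\end{equation}
through the smooth family of homotopies $(s_0\lambda+e_0(\lambda'-\lambda))*s_0A$.

Following Getzler, put $\gamma_m=\{A\in X_m\mid hA=0\}$. Let $\omega_n$ be the constant $n$-form of integral $1$ on $\Delta^n$. The next proposition is an analytic form of the formal Kuranishi theorem \cite{Get09,Ban17}; compare the local retraction in \cite{SS20}.

\begin{proposition}\label{local}
{\rm(a)} Near $0$, the set $\gamma_m$ is a submanifold of $X_m$. The simplicial map $\gamma\times K\to X$, $(g,\lambda)\mapsto\lambda*g$, is a local diffeomorphism at $0$ in each degree.

{\rm(b)} The horn maps of $T_0\gamma$ in degree $m$ have kernel isomorphic to $V_m$.

{\rm(c)} Let $n\ge1$. If $g\in\gamma_n$ is small and has zero boundary, then $g=\omega_nv$ for some $v\in V_n$ with $\partial v=0$.
\end{proposition}

\begin{proof}
(a) The derivative of $h:X_m\to K_m$ at $0$ has the right inverse $D$. So $\gamma_m$ is a submanifold near $0$, and $T_0X_m=T_0\gamma_m\oplus DK_m$. Now apply the inverse function theorem.

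(b) If $D\xi=0$ and $h\xi=0$, then $\xi=P\xi$. So $T_0\gamma_m$ is the space of $V$-valued simplicial cocycles of total degree $0$. A cocycle that vanishes on a horn has an arbitrary value $v\in V_m$ on the top cell, and the value $\pm\partial v$ on the remaining facet.

(c) As $g$ has zero boundary, $Pg=\omega_nv$ for a small $v\in V_n$. As $hg=0$ and $dg=-F(g)$, we get $g+hF(g)=\omega_nv$. The form $\omega_nv$ solves the same equation, because $F(\omega_nv)=\pm\omega_n\partial v$ is elementary. The derivative of $1+hF$ at $0$ is $1+h\partial$, which is invertible since $(h\partial)^2=0$. Hence $g=\omega_nv$, and flatness gives $\partial v=0$.
\end{proof}

A \emph{germ of simplicial map} is a sequence of germs of maps at the base points, one in each degree, which commute with the faces and degeneracies. For example, part (a) gives a germ of retraction $X\to\gamma$.

\begin{definition}\label{integrates}
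A Lie $\infty$-group integrates $L$ if its germ at the base point is smoothly isomorphic to that of $\gamma$.
\end{definition}

For a Lie algebra, $\gamma_1$ consists of the constant $1$-forms, and the germ of $\gamma$ is the nerve of the local Campbell--Hausdorff group. So for Lie groups this is the classical notion.

\section{Lie's third theorem}

Away from $0$, the gauge condition $hA=0$ can fail to be transverse. We replace it by many gauge conditions, and record on each face of a simplex which one is in force. We first untwist $D_A$, using the Poincar\'e lemma for flat superconnections (compare \cite{BS14}).

\begin{lemma}\label{theta}
For $A\in X_m$ there is an automorphism $\theta_A$ of $\Omega_m$ of degree $0$ which preserves $\oO_m$, as does its inverse, and satisfies $D_A\theta_A=\theta_AD$. In each degree it depends smoothly on $A$ in the operator norm, and $\theta_0=1$.
\end{lemma}

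\begin{proof}
Write $D_{R^*A}=\nabla_t+dt\,(\partial_t+H_t)$, where $\nabla_t-d$ and $H_t$ are multiplications by $\End(V)$-valued forms on $\Delta^m$ of class $C^r$. Then $\nabla_0=D$ and $\nabla_1=D_A$. The equation $D_{R^*A}^2=0$ gives $\dot\nabla=\nabla H-H\nabla$.

Solve $\dot\theta=-H\theta$ with $\theta(0)=1$. In each total degree this is a linear equation in a Banach space. Its solution and the inverse of its solution are multiplications by $C^r$ forms, which depend smoothly on $A$. The multiplication operator $\Xi=\nabla\theta-\theta D$ satisfies $\dot\Xi=-H\Xi$ and $\Xi(0)=0$, so it vanishes. This identity expresses $d\theta$ algebraically in terms of $\theta$ and $R^*A$, so $d\theta$ is also $C^r$ and smooth in $A$. Take $\theta_A=\theta(1)$.
\end{proof}

For $A\in X_k$ and $c\in\oO^0_k$, define $\phi_c(A)\in W_k$ and $\psi_c(A)\in\End(W_k)$ by
\[
\phi_c(A)=h\,\theta_A^{-1}(\pi A-c),\qquad \psi_c(A)\lambda=T_A\phi_c\,(D_A\theta_A\lambda).
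\]
Call $(A,c)$ \emph{admissible} if $\phi_c(A)=0$ and $\psi_c(A)$ is invertible. If $c=\pi A$, then $T_A\phi_c=h\theta_A^{-1}\pi$, so $\psi_c(A)\lambda=hD\lambda=\lambda$. Thus $(A,\pi A)$ is always admissible. In particular, $(A,0)$ is admissible whenever $A$ is degenerate.

For each $k$, choose a dense subset $C_k\subset\oO^0_k$ containing $0$, and give it the discrete topology.

\begin{lemma}\label{fix}
For every $A_0\in X_k$ there are an element $c\in C_k$ and a smooth $\oO_k^{-1}$-valued map $\lambda$ such that $(\lambda(A)*A,c)$ is admissible for all $A$ near $A_0$.
\end{lemma}

\begin{proof}
Consider the map $(A,c,\mu)\mapsto\phi_c((\theta_A\mu)*A)$ from $X_k\times\oO^0_k\times W_k$ to $W_k$. It vanishes at $(A_0,\pi A_0,0)$, where its derivative in $\mu$ is the identity. The implicit function theorem gives a zero $\mu(A,c)$ for $(A,c)$ near $(A_0,\pi A_0)$. Invertibility of $\psi$ is an open condition. It remains to pick $c\in C_k$ close to $\pi A_0$.
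\end{proof}

Let $G_m$ be the set of pairs $(A,c)$, where $A\in X_m$ and $c$ assigns to each face $J$ of $\Delta^m$ a \emph{label} $c_J\in C_{\dim J}$ such that $(A|_J,c_J)$ is admissible. For $f:[m']\to[m]$, put $(f^*c)_J=c_{f(J)}$ if $f$ is injective on $J$, and $(f^*c)_J=0$ otherwise. In the second case $(f^*A)|_J$ is degenerate, so $(f^*A,f^*c)\in G_{m'}$. This makes $G$ a simplicial subsheaf of the product of $X$ with a discrete simplicial set, and $G_0$ is a point.

\begin{theorem}\label{B}
Let $L$ be a Banach $L_\infty$-algebra. Then $G$ is a Lie $\infty$-group that integrates $L$, and $G\to\intinf L$ induces isomorphisms on all sheaves of simplicial homotopy groups. The fibers of the horn maps of $G$ in degree $m$ are modelled on $L_{m-1}$, and $G_m$ is modelled on $\bigoplus_{k=1}^mL_{k-1}^{\oplus\binom mk}$. If the $L_k$ are separable, the $G_m$ can be taken second countable.
\end{theorem}

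\begin{proof}
We show by induction on $m$ that $G_m$ is a manifold and that its horn maps are surjective submersions. The horn $\Lambda=\Lambda[m,j]$ is built from a vertex by filling horns of lower dimension, so $\Hom(\Lambda,G)$ is a manifold. By Theorem \ref{A}, so is
\begin{equation}\label{Q}
Q=X_m\times_{\Hom(\Lambda,X)}\Hom(\Lambda,G).
\end{equation}
An element of $G_m$ is a point of $Q$, with underlying form $A$, together with two labels $c'$, $c$ such that $(d_jA,c')$ and $(A,c)$ are admissible. Fix $c'$ and $c$, and let
\[
\phi=(\phi_{c'}(d_jA),\phi_c(A)):Q\to W_{m-1}\oplus W_m .
\]
Let $M_A\subset T_AX_m$ be the tangent space to the fiber of the horn map, and define
\[
\Gamma_A:W_{m-1}\oplus W_m\to M_A,\qquad \Gamma_A(\mu,\lambda)=D_A(e_j\theta_{d_jA}\mu+\theta_A\lambda).
\]
The operator $T\phi\circ\Gamma_A$ is triangular, with diagonal entries $\psi_{c'}(d_jA)$ and $\psi_c(A)$. So at the points of $G_m$, the restriction of $\phi$ to the fiber of $Q\to\Hom(\Lambda,G)$ is a submersion. It follows that $G_m$ is a manifold, that its horn map is a submersion, and that the tangent space to the fiber is isomorphic to $\coker\Gamma_A$.

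To fill a horn of $G$, first fill it in $X$. Let $\lambda$ be given by Lemma \ref{fix} for the new facet, and act by $e_j\lambda$. Then apply Lemma \ref{fix} to the whole simplex. Neither step changes the horn, and the second does not change the facet. This completes the induction.

Near the base point, $G_m$ is the zero set of the map $A\mapsto(\phi_0(A|_J))_J$ from $X_m$ to $\prod_JW_{\dim J}$. In the coordinates $\gamma_m\times K_m$, the derivative of this map along $K_m$ is $\lambda\mapsto(h\pi D(\lambda|_J))_J$. If $\lambda$ vanishes on the boundary of $J$, the component at $J$ is just $\lambda|_J$. Moreover, since $K$ is contractible, any elements of $W_k$ prescribed on the $k$-faces extend to an element of $K_m$. Induction on the skeleta shows that the derivative is bijective. So the retraction $X\to\gamma$ restricts to an isomorphism of germs $G\to\gamma$, and $G$ integrates $L$.

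Taking $c'=\pi d_jA$ and $c=\pi A$ above shows that $\Gamma_A$ is split injective for \emph{every} $A\in X_m$. Its cokernels therefore form a Banach bundle over the connected manifold $X_m$. The fiber at $0$ is $V_m=L_{m-1}$, by the previous paragraph and Proposition \ref{local}(b). This identifies the fibers of the horn maps. The model of $G_m$ follows, since $\Delta[m]$ is built from a vertex by filling $\binom mk$ horns of each dimension $k\ge1$.

Lemma \ref{fix} and (\ref{htpy}) give the following lifting property.
\begin{itemize}
\item[$(*)$] Suppose that the boundary of a family in $X_m$ is lifted to $G$. Then the family is locally homotopic, relative to the boundary, to one over which the lift extends.
\end{itemize}
The case $m=n$ shows that $G\to X$ is surjective on the $n$th homotopy sheaf, and the case $m=n+1$ shows that it is injective. Finally, if the $L_k$ are separable, then so are the spaces of forms, and the sets $C_k$ can be chosen countable.
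\end{proof}

For $L$ of finite type, this gives another proof of the existence theorem of \cite{RW24}.

\section{Integrating Banach Lie $n$-algebras}

Let $Z$ be a Banach Lie $\infty$-group and $n\ge1$. Its truncation $\tau_{\le n}Z$ is a simplicial sheaf on Banach manifolds. It agrees with $Z$ below degree $n$, it is the quotient sheaf $Z_n/{\sim}$ in degree $n$, and its horn maps are isomorphisms above degree $n$ \cite[Definition 3.5, Lemma 3.6]{Hen08}. It is a Lie $n$-group as soon as $Z_n/{\sim}$ is a manifold. Indeed, the horn maps in degree $n$ inherit from $Z_n$ local sections through every point, and the higher terms are then spaces of horns, which are manifolds by induction.

\begin{definition}
The set of periods of a Banach Lie $n$-algebra $L$ is
\[
\Pi_n(L)=\{v\in L_{n-1}\mid \partial v=0\text{ and }\omega_nv\sim0\text{ in }\intinf L\}.
\]
\end{definition}

For $n\ge2$, closed $n$-forms with values in $H_{n-1}(L)\subset L_{n-1}$ are flat. So $v\mapsto[\omega_nv]$ is a homomorphism $H_{n-1}(L)\to\pi_n(\intinf L)$, and $\Pi_n(L)$ is its kernel. Condition (a) below then says that this group is discrete. In finite type, the exact sequence of \cite[Theorem 6.4]{Hen08} identifies it with the group that occurs in \cite[Theorem 7.5]{Hen08}.

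\begin{theorem}\label{C}
For a Banach Lie $n$-algebra $L$, the following are equivalent.
\begin{itemize}
\item[(a)] The point $0$ is isolated in $\Pi_n(L)$.
\item[(b)] The truncation $\tau_{\le n}\intinf L$ is a Lie $n$-group.
\item[(c)] Some Lie $n$-group integrates $L$.
\item[(d)] There are a reduced Kan complex $Z$ with unique horn fillers above degree $n$, and a germ of map of simplicial sets $\gamma\to Z$ which is injective in degree $n$.
\end{itemize}
When they hold, $\tau_{\le n}G$ is a Lie $n$-group that integrates $L$.
\end{theorem}

Put $Y=X_n/{\sim}$. A subsheaf of $Y$ is called \emph{open} if its preimage under every family is an open subset of the parameter space.

We shall use the following construction. Let $S=\Delta[n]\cup_{\partial\Delta[n]}\Delta[n]$. After finitely many horn fillings, $S$ acquires an $n$-simplex with constant boundary that generates $\pi_n|S|$. Let $A$ and $B$ be $n$-simplices of a reduced Kan complex with the same boundary. Filling the same horns there produces a simplex $z(A,B)$ with constant boundary. Whatever the choice of fillers, it is null-homotopic if and only if $A\sim B$. In $X$ we use continuous sections of the horn maps that preserve $0$; these exist by Theorem \ref{A}(b). Then $z$ is continuous and $z(0,0)=0$.

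\begin{lemma}\label{chart}
If $0$ is isolated in $\Pi_n(L)$, then $[0]\in Y$ lies in an open subsheaf which is a manifold.
\end{lemma}

\begin{proof}
By Proposition \ref{local}(a), a neighborhood $U$ of $0$ in $X_n$ has a submersion $q:U\to\gamma_n\times K_n/W_n$. By (\ref{htpy}), families with the same image under $q$ are homotopic. We claim that, for $U$ small enough, $A\sim B$ implies $qA=qB$.

If not, there are sequences $A_i,B_i\to0$ with $A_i\sim B_i$ and $qA_i\ne qB_i$. Let $X^\infty$ be the simplicial set of null sequences in $X$, modulo equality for large $i$. It is a reduced Kan complex, by the continuous sections above. By Proposition \ref{local}(a), we have $X^\infty=\gamma^\infty\times K^\infty$.

The simplices $z_i=z(A_i,B_i)$ tend to $0$ and have zero boundary. For large $i$, Proposition \ref{local} gives $z_i=\lambda_i*\omega_nv_i$ with $\lambda_i\in W_n$, $\partial v_i=0$, and $\lambda_i,v_i\to0$. Then $\omega_nv_i\sim z_i\sim0$, so $v_i$ is a period. Hence $v_i=0$ for large $i$. The homotopies (\ref{htpy}) now show that $(z_i)\sim0$ in $X^\infty$. Therefore $(A_i)\sim(B_i)$ in $X^\infty$.

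By Theorem \ref{B}, the horn maps of $\gamma$ in degree $n+1$ are injective near $0$, because $L_n=0$. So homotopic $n$-simplices of $\gamma^\infty$ are equal. Thus, for large $i$, the $\gamma$-components of $A_i$ and $B_i$ agree. Their $K$-components have the same boundary, so $qA_i=qB_i$. This contradiction proves the claim.

It follows that the image of $U$ in $Y$ is represented by the manifold $q(U)$. Suppose that one member of a family in $X_n$ is homotopic to a point of $U$. By the Kan condition, the homotopy extends to the nearby members, and its other end stays in $U$. So the image is open.
\end{proof}

\begin{lemma}\label{homog}
If $[0]\in Y$ lies in an open subsheaf which is a manifold, then $Y$ is a manifold.
\end{lemma}

\begin{proof}
Consider the sheaves $M=\Hom(\partial\Delta[n],X)$ and $C=\Hom(\partial\Delta[n]\times\Delta[1],X)$. The two restrictions $r_0,r_1:C\to M$ are composites of pullbacks of horn maps. By Theorem \ref{A}(b), each $r_i$ is isomorphic to a projection $M\times E_i\to M$ with $E_i$ a Banach space.

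Both sheaves $Y\times_{M,r_i}C$ are quotients of $\Hom(\Delta[n]\times\Delta[1],X)$. They are the same quotient: two prisms with the same sides have homotopic bottoms if and only if they have homotopic tops. We obtain an isomorphism
\[
Y\times E_0\cong Y\times E_1 .
\]
Let $A\in X_n$. The contraction of $\Delta[n]$ to its last vertex gives a prism with bottom $A$ and top $0$. So some point $([A],e)$ corresponds to a point over $[0]$, and it lies in an open subsheaf $O\subset Y\times E_0$ which is a manifold. The open subsheaf $Y'=\{y\mid(y,e)\in O\}$ contains $[A]$, and it is a retract of the manifold $O\cap(Y'\times E_0)$. A smooth retract of a Banach manifold is a manifold \cite[Lemma 4.6]{Hen08}. Hence $Y$ is a manifold, except possibly for the Hausdorff property.

Suppose that a sequence in $Y$ has two limits. Using local sections of $X_n\to Y$, lift it to sequences $A_i\to A$ and $B_i\to B$ with $A_i\sim B_i$, where $[A]$ and $[B]$ are the two limits. Then $A$ and $B$ have the same boundary, and the constant sequence $[z(A_i,B_i)]=[0]$ converges to $[z(A,B)]$. Points of $Y$ are closed, so $z(A,B)\sim0$. Thus $[A]=[B]$.
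\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The two lemmas show that (a) implies (b), and it is clear that (c) implies (d).

Assume (b), and put $\bar G=\tau_{\le n}G$. Property $(*)$ in degrees $n$ and $n+1$ gives
\[
\bar G_n=Y\times_{\Hom(\partial\Delta[n],X)}\Hom(\partial\Delta[n],G).
\]
Let $\Lambda=\Lambda[n,0]$, and consider the manifold $\bar Q=Y\times_{\Hom(\Lambda,X)}\Hom(\Lambda,G)$. Then $\bar G_n$ is the disjoint union, over $c'\in C_{n-1}$, of the subsets of $\bar Q$ where $(d_0y,c')$ is admissible. At such points $\phi_{c'}\circ d_0$ is a submersion, because this already holds on the manifold $Q$ of (\ref{Q}), which maps onto $\bar Q$. So $\bar G_n$ is a manifold, and $\bar G$ is a Lie $n$-group.

We check that $p:G_n\to\bar G_n$ is a local diffeomorphism. Let $H\subset G_{n+1}$ be the manifold of homotopies relative to the boundary. The maps $d_0,d_1:H\to G_n$ are pullbacks of horn maps of degree $n+1$, so they are local diffeomorphisms by Theorem \ref{B}. Given $x\in G_n$, choose a local section $s$ of $p$ near $p(x)$. Moving it by a family of homotopies, we may assume that $sp(x)=x$. Near $x$, the map $sp$ is homotopic to the identity, so it is the composite of $d_0$ with a local section of $d_1$. It is thus an idempotent local diffeomorphism, hence the identity near $x$.

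Above degree $n$, the horn maps of both $G$ and $\bar G$ are local diffeomorphisms. By induction, $G\to\bar G$ is a local diffeomorphism in every degree. So $\bar G$ integrates $L$, which proves (c).

Finally, assume (d). Composing with the retraction $X\to\gamma$ gives a germ $f:X\to Z$. For $A\in X_m$, let $\|A\|$ be the supremum of the norms of $A$ and of its derivatives of order at most $r$, with all their arguments taken in the set of vectors $\Delta^m-\Delta^m$. This norm defines the topology of $X_m$, since $dA=-F(A)$. Pullback along an affine map of simplices does not increase it. Since $A$ has no $0$-form part, its pullback to an affine simplex of small diameter has small norm. Choose $\delta>0$ so that $f$ is defined and simplicial, in degrees at most $n+1$, on the simplicial subset $U=\{\|A\|<\delta\}$.

Let $v$ be a period with $\omega_nv\in U$, and let $A\in X_{n+1}$ have faces $(\omega_nv,0,\dots,0)$. We triangulate the ball
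\[
\Sigma=\partial\Delta^{n+1}\times I\ \cup\ \Delta^{n+1}\times1
\]
as follows. Leave $\partial\Delta^{n+1}\times0$ undivided, and subdivide $\Delta^{n+1}\times1$ finely. Triangulate each prism $J\times I$ over a proper face $J$ as a cone on its boundary, by induction on $\dim J$. Order the vertices, extending the given order on $\partial\Delta^{n+1}\times0$.

The projection $\Sigma\to\Delta^{n+1}$ is affine on each simplex, so $A$ pulls back to a simplicial map $\Sigma\to X$. Each simplex of $\Sigma$ either is small or projects into a facet, so this map lands in $U$. Composing with $f$ shows that the map $\partial\Delta[n+1]\to Z$ with faces $(f(\omega_nv),*,\dots,*)$ is null-homotopic. It therefore extends over $\Delta[n+1]$. By uniqueness of horn fillers, the extension is constant, so $f(\omega_nv)=f(0)$. Since $\omega_nv\in\gamma_n$, injectivity gives $v=0$ when $v$ is small. This proves (a).
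\end{proof}

For $n=1$, condition (d) is the classical condition that the local group embed in an abstract group, as in \cite{EK64}.

\begin{corollary}
For every Banach Lie $n$-algebra $L$, the truncation $\tau_{\le n+1}\intinf L$ is a Lie $(n+1)$-group, and $\tau_{\le n+1}G$ is a Lie $(n+1)$-group that integrates $L$.
\end{corollary}

\begin{proof}
Regard $L$ as a Lie $(n+1)$-algebra. Its periods lie in $L_n=0$.
\end{proof}

\section{Fr\'echet examples}\label{ex}

We return to $r=\infty$. The first two examples are regular, so $\intinf L$ is a Fr\'echet Lie $\infty$-group by Theorem \ref{A}(b).

\begin{example}
Let $M$ be a closed manifold with a closed nondegenerate $(n+1)$-form $\varpi$. The Lie $n$-algebra of observables \cite{Rog12} has $L_k=\Omega^{n-1-k}(M)$ for $k\ge1$, and $L_0$ is the space of pairs $(\alpha,v)$ with $d\alpha=-\iota_v\varpi$. The operator $[(\alpha,v),\cdot\,]$ is zero in positive degrees and is $\iota_vd$ on $L_0$. So we have to solve $\dot\beta=\iota_vd\beta+y$.

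The flow of $v$ solves $\dot\beta'=\cL_v\beta'+y$, $\beta'(0)=0$, smoothly in $(v,y)$. The solution lies in $L_0$, since the flow preserves $\varpi$. Then $\beta=\beta'-d\int_0^t\iota_v\beta'$ solves our equation. If $y=0$, any solution $\beta$ satisfies $d\dot\beta=\cL_vd\beta$, so $d\beta=0$ and then $\beta=0$. Thus $L$ is regular.
\end{example}

\begin{example}
A Courant algebroid $E$ over a closed manifold $M$ gives a Lie $2$-algebra $C^\infty(M)\to\Gamma(E)$ \cite{RoW98}. Here $[a,\cdot\,]=\cL_a-\partial b_a-b_a\partial$, where $\cL_a$ is the Dorfman derivative and $b_a$ is a constant multiple of $\langle a,\cdot\,\rangle$. The substitution $x+dt\,y\mapsto x+dt\,(y+b_ax)$ conjugates $D_a$ to the differential built from $\cL_a$. The equation $\dot x=\cL_ax+y$ is a transport equation, hence well posed, so $L$ is homotopy regular. On $L_1$, equation (\ref{ad}) is itself a transport equation. By Lemma \ref{compare}, $L$ is regular.
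\end{example}

\begin{example}
Let $\g$ be the Lie algebra of all vector fields on the open interval $(0,1)$, and let $a=\partial_z$. If $\chi\ne0$ is supported in $(1,2)$, then $x(t)=\chi(z+t)\partial_z$ is a nonzero solution of (\ref{ad}) with $y=0$. By Corollary \ref{minimal}, $\intinf\g$ is not Kan. The differential graded Lie algebra $\mathrm{id}:\g\to\g$ has a $\g$-equivariant contraction. It is therefore homotopy regular, but it is not regular.
\end{example}

\begin{example}
Horns can fail to have any filler at all. Let $\mathbf s$ be the space of rapidly decreasing sequences, and let $\g=\mathbf s\rtimes\R b$ with $[b,y]_k=ky_k$. A flat form on the triangle $\{x_1,x_2\ge0,\ x_1+x_2\le1\}$ can be written $df\,b+\beta$, where $f(0)=0$ and each $e^{-kf}\beta_k$ is closed. Put $y_k=e^{-\sqrt k}$, and consider the horn given by $dx_1\,(b+y)$ and $dx_2\,b$ on the two axes.

A filler would have $df=dx_1+dx_2$ at the origin. So for small $c>0$ there would be an arc $\ell$ from $(0,c)$ to $(c,0)$ on which $f=c$. Stokes' formula gives
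\[
\int_\ell\beta_k=y_k\,(e^{kc}-1)/k .
\]
This sequence is unbounded, whereas $\int_\ell\beta$ has to lie in $\mathbf s$.
\end{example}

\begin{example}
Theorem \ref{C} does not extend to regular Fr\'echet algebras. The Lie algebra $\g=\prod_{i\in\mathbb N}\mathfrak{su}(2)$ is regular, and as a Lie $2$-algebra it has no nonzero periods. Suppose that $(\tau_{\le2}\intinf\g)_2$ were a locally convex manifold. The quotient map would have a section on a neighborhood of $[0]$. The preimage of that neighborhood in the product $(\intinf\g)_2$ is open, so it contains a whole factor. Projecting to that factor, we would get a global section of the quotient map for $\mathfrak{su}(2)$.

Now $(\intinf\mathfrak{su}(2))_2$ is the contractible space of based smooth maps $\Delta^2\to S^3$. Since $S^3$ is $2$-connected, its quotient is the space of based piecewise smooth maps $\partial\Delta^2\to S^3$. The second homotopy group of that space is $\pi_3(S^3)\neq0$, so no section exists.
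\end{example}

\begin{thebibliography}{99}

\bibitem{AS15} H. Alzaareer and A. Schmeding, \emph{Differentiable mappings on products with different degrees of differentiability in the two factors}, Expo. Math. 33 (2015).

\bibitem{Ban17} R. Bandiera, \emph{Descent of Deligne--Getzler $\infty$-groupoids}, arXiv:1705.02880.

\bibitem{BS14} J. Block and A. Smith, \emph{The higher Riemann--Hilbert correspondence}, Adv. Math. 252 (2014).

\bibitem{Dup76} J. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976).

\bibitem{EK64} W. T. van Est and Th. J. Korthagen, \emph{Non-enlargible Lie algebras}, Indag. Math. 26 (1964).

\bibitem{Get09} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170 (2009).

\bibitem{Hen08} A. Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. 144 (2008); arXiv:math/0603563.

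\bibitem{May67} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{Ne06} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Japan. J. Math. 1 (2006).

\bibitem{Rog12} C. L. Rogers, \emph{$L_\infty$-algebras from multisymplectic geometry}, Lett. Math. Phys. 100 (2012).

\bibitem{RW24} C. L. Rogers and J. Wolfson, \emph{Lie's third theorem for Lie $\infty$-algebras}, arXiv:2409.08957.

\bibitem{RoW98} D. Roytenberg and A. Weinstein, \emph{Courant algebroids and strongly homotopy Lie algebras}, Lett. Math. Phys. 46 (1998).

\bibitem{SS20} P. \v Severa and M. \v Sira\v n, \emph{Integration of differential graded manifolds}, Int. Math. Res. Not. (2020); arXiv:1506.04898.

\bibitem{WZ16} C. Wockel and C. Zhu, \emph{Integrating central extensions of Lie algebras via Lie 2-groups}, J. Eur. Math. Soc. 18 (2016); arXiv:1204.5583.

\end{thebibliography}

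\end{document}
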